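\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[The optimal Yudovich class for the Boussinesq system]{The optimal Yudovich class for the inviscid Boussinesq system, and loss of uniqueness beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Boussinesq system with thermal diffusion and no viscosity. For a finite energy initial velocity with bounded vorticity and an initial temperature $\theta_0\in H^s$, $s>-2$, we prove that the vorticity stays bounded if and only if $\partial_1(1-\Delta)^{-1}\theta_0$ is bounded. The solution is then global and unique. This replaces the sufficient condition of Danchin and Paicu by a necessary and sufficient one. Without it, uniqueness may fail: we exhibit a temperature in $\bigcap_{r<2}L^r$ which sets a fluid at rest in motion in more than one way. For $\theta_0\in L^2$, we obtain uniqueness for generic data.
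\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Yudovich \cite{Y63}, the two-dimensional Euler equations are globally well-posed for data with bounded vorticity. We determine how far this theorem extends to the \emph{inviscid Boussinesq system}
$$
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,\\
\partial_tu+u\cdot\nabla u+\nabla\Pi=\theta\,e_2,\\
\dive u=0.
\end{cases}\leqno(B_\kappa)
$$
Here $u$, $\theta$ and $\Pi$ are the velocity, temperature and pressure of a fluid filling $\R^2$, the diffusivity $\kappa$ is positive, and $e_2=(0,1)$. The vorticity $\omega=\partial_1u^2-\partial_2u^1$ obeys
$$\partial_t\omega+u\cdot\nabla\omega=\partial_1\theta.$$

Chae \cite{Chae} proved that data in $H^m$, $m\ge3$ an integer, generate global solutions in $H^m$. Hmidi and Keraani \cite{HK} then treated critical Besov spaces. Yudovich's level of regularity was reached by Danchin and Paicu \cite{DP}, who obtained a unique global solution with bounded vorticity whenever
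\begin{equation}\label{eq:DP}
\theta_0\in L^2\cap B^{-1}_{\infty,1},\qquad u_0\in L^2,\qquad \omega_0\in L^r\cap L^\infty\ \text{ for some } r\in[2,\infty).
\end{equation}
Their result has been carried over to fractional diffusion \cite{XX}, variable diffusivity \cite{PZ} and bounded domains \cite{ZL}. To our knowledge, the assumption on $\theta_0$ has not been weakened for $(B_\kappa)$ itself.

The Besov condition in \eqref{eq:DP} makes $\int_0^t\nabla e^{\kappa\tau\Delta}\theta_0\,d\tau$ converge absolutely in $L^\infty$. However, only the first component of this integral enters the vorticity, and it can be computed explicitly. For $t>0$ it differs by a smooth bounded function from $\kappa^{-1}\cR\theta_0$, where
$$\cR:=\partial_1(1-\Delta)^{-1}.$$
We shall see that $\cR\theta_0$ also decides the nonlinear problem.

Let $\|\cdot\|_{(p)}$ be the norm of $L^p+L^\infty$. By a \emph{solution} on $[0,T]$ we mean a pair satisfying $(B_\kappa)$ and the initial conditions in the sense of distributions, with
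\begin{equation}\label{eq:class}
\theta\in L^1(0,T;L^2),\quad u\in\mathcal C([0,T];L^2),\quad \omega\in L^\infty(0,T;L^p+L^\infty)\ \text{ for all }p<\infty.
\end{equation}
Such a velocity is bounded, so that $u\theta$ makes sense. Our main result is the following.

\begin{theorem}\label{th:1}
Let $\theta_0\in H^s$ for some $s>-2$, and let $u_0\in L^2$ satisfy $\dive u_0=0$ and $\omega_0\in L^\infty$.
\begin{enumerate}
\item If $\cR\theta_0\in L^\infty$, then $(B_\kappa)$ has a unique global solution, and $\omega\in L^\infty_{loc}(\R_+;L^\infty)$.
\item If $\cR\theta_0\notin L^\infty$, then every solution satisfies $\omega(t)\notin L^\infty$ at every time $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\cR$ maps $B^{-1}_{\infty,1}$ into $L^\infty$, the first item covers all data \eqref{eq:DP}. It allows much rougher temperatures, such as the arc length measure of a smooth closed curve. It also needs no integrability of $\omega_0$, in line with Serfati's theorem \cite{Ser} for the Euler equations.
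\end{remark}

\begin{remark}\label{rk:ex}
Let $\chi$ be a radial cut-off near the origin, and let
$$\theta_0^{j}=(1-\Delta)\bigl(\chi(x)\,x_j\log\log|x|^{-1}\bigr),\qquad j=1,2.$$
These two temperatures differ by a rotation. They are $O(|x|^{-1}/\log|x|^{-1})$, hence lie in $L^2\cap B^{-1}_{\infty,r}$ for all $r>1$. Yet $\cR\theta_0^2$ is bounded and $\cR\theta_0^1$ is not. So the space $B^{-1}_{\infty,1}$ in \eqref{eq:DP} is not necessary, but it can be neither omitted nor replaced by $B^{-1}_{\infty,r}$ with $r>1$.
\end{remark}

The proof rests on the unknown $\omega+\kappa^{-1}\cR\theta$. Unknowns of this kind were introduced by Hmidi, Keraani and Rousset \cite{HKR} for critical diffusion; see also \cite{HZ} for the full Laplacian.

One may next ask whether uniqueness survives when the vorticity becomes unbounded. We show in Theorem \ref{th:2} that it does not in general, even for $u_0=0$ and a compactly supported $\theta_0$ belonging to $L^r$ for all $r<2$. Since $L^r\subset B^{-1}_{\infty,1}$ for $r>2$, \emph{the exponent $2$ is the threshold for uniqueness}. Nonunique solutions of $(B_\kappa)$ were known from convex integration \cite{LTZ}, at a regularity far below \eqref{eq:class}. At the threshold $\theta_0\in L^2$ we prove uniqueness for generic data (Theorem \ref{th:3}), but we have not been able to decide it for all data.

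Theorem \ref{th:1} is proved in the first section. The second section contains the nonuniqueness result and a comparison with recent work on the Euler equations. The third deals with temperatures in $L^2$. Some computations are left to the appendix.

\section{Proof of Theorem \ref{th:1}}

Replacing $(\theta,u)$ with $(\kappa^{-2}\theta,\kappa^{-1}u)(t/\kappa,x)$, we assume from now on that $\kappa=1$. We prove a more general statement, which will also serve in the next sections.

\begin{proposition}\label{p:1}
Let $\theta_0\in H^s$ with $s>-2$, let $u_0\in L^2$ be divergence free, and set $\Gamma_0:=\omega_0+\cR\theta_0$.
\begin{enumerate}
\item If $\omega_0$ and $\cR\theta_0$ belong to $L^p+L^\infty$ for all $p<\infty$, there is a global solution.
\item For any solution, with flow $X_t$, the function $\omega(t)\circ X_t-\Gamma_0$ is bounded for all $t>0$.
\item There is at most one solution if, for some nondecreasing function $\Theta\ge1$,
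\begin{equation}\label{eq:osgood}
\|\Gamma_0\|_{(p)}\le\Theta(p)\ \text{ for all } p\in[4,\infty),\qquad \int_4^\infty\frac{dp}{p\,\Theta(p)}=\infty.
\end{equation}
\end{enumerate}
\end{proposition}

We may suppose that $s\le0$. Fix $q\in(2,4]$ and $p_0\in[4,\infty)$ such that
$$\alpha:=-\frac s2+\frac12-\frac1q<1\qquad\text{and}\qquad \frac1{p_0}+\frac1q<\frac12.$$
Set $\|\cdot\|_*:=\|\cdot\|_{L^2}+\|\cdot\|_{L^q}$, $U:=\|u\|_{L^2}+\|\omega\|_{(p_0)}$ and
$$\cK:=\cR\dive(u\theta)-\dive(u\,\cR\theta).$$
The following inequalities are proved in the appendix:
\begin{gather}
\sup_x\|\nabla u\|_{L^p(B(x,1))}\le Cp\,\bigl(\|u\|_{L^2}+\|\omega\|_{(p)}\bigr)\ \ (4\le p<\infty),\qquad \|u\|_{C^{1-2/p_0}}\le CU,\label{eq:ell}\\
\|\cR\theta\|_{L^\infty}\le C\|\theta\|_{L^q},\qquad \|\cK\|_{L^\infty}\le CU\|\theta\|_{L^q}.\label{eq:com}
\end{gather}
The proof has five steps.
\begin{enumerate}
\item[1.] We bound the temperature in terms of $\|u\|_{L^\infty}$.
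\item[2.] We integrate the equation for $\omega+\cR\theta$ along the flow.
\item[3.] We deduce global bounds.
\item[4.] Existence follows by compactness.
\item[5.] Uniqueness follows from a weighted energy estimate.
\end{enumerate}
In the first three steps, $(\theta,u)$ is an arbitrary solution on $[0,T]$.

\subsubsection*{First step.}
The map $f\mapsto\int_0^te^{(t-\tau)\Delta}\dive(uf)\,d\tau$ has norm at most $C\sqrt{T'}\|u\|_{L^\infty}$ on $L^1(0,T';E)$, if $E$ is a Lebesgue space or $L^p+L^\infty$. Hence the linear equation
$$\partial_tf+\dive(uf)-\Delta f=g$$
has at most one solution in $L^1(0,T;E)$ with given data. Moreover $\|e^{t\Delta}\theta_0\|_*\le Ct^{-\alpha}\|\theta_0\|_{H^s}$ for $t\le1$. Duhamel's formula thus gives
\begin{equation}\label{eq:th}
\int_0^t\|\theta\|_*\,d\tau\le Ct^{1-\alpha}\|\theta_0\|_{H^s}\quad\text{if } t\le1\ \text{ and }\ C\sqrt t\,\|u\|_{L^\infty((0,t)\times\R^2)}\le\tfrac12 .
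\end{equation}
After any time at which $\|\theta\|_*$ is finite, $\theta$ coincides with the usual energy solution, whose Lebesgue norms do not increase. Therefore $t\mapsto\|\theta(t)\|_*$ is finite, nonincreasing and integrable on $(0,T]$.

\subsubsection*{Second step.}
Let $\phi:=\cR\theta$ and $\Gamma:=\omega+\phi$. As $\Delta\phi=\phi-\partial_1\theta$, we have
$$
\partial_t\phi+\dive(u\phi)-\Delta\phi=-\cK,\qquad\partial_t\Gamma+\dive(u\Gamma)=\phi-\cK .
$$
By \eqref{eq:com}, both right-hand sides are in $L^1(0,T;L^\infty)$.

The field $u$ is bounded, divergence free and in $L^\infty(0,T;W^{1,p}_{loc})$ for all $p<\infty$. By the DiPerna--Lions theory \cite{DL}, it has a measure preserving flow $X_t$, and any solution in $L^\infty_t(L^p+L^\infty)$ of a transport equation with source in $L^1_t(L^\infty)$ is obtained by integration along this flow.

This applies to $\Gamma$ on $[t',T]$ for any $t'>0$, and gives
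$$\|\Gamma(t')\|_{(p)}\le\|\Gamma(T)\|_{(p)}+\|\phi-\cK\|_{L^1(0,T;L^\infty)}.$$
So $\Gamma\in L^\infty(0,T;L^p+L^\infty)$. Since $\Gamma$ is continuous in time with values in distributions, we may then integrate from time $0$:
$$\Gamma(t)\circ X_t=\Gamma_0+\int_0^t(\phi-\cK)(\tau)\circ X_\tau\,d\tau .$$
Subtracting $\phi(t)\circ X_t$, we find for all $t>0$
\begin{equation}\label{eq:rep}
\|\omega(t)\circ X_t-\Gamma_0\|_{L^\infty}\le C\|\theta(t)\|_*+C\int_0^t(1+U)\|\theta\|_*\,d\tau .
\end{equation}
This proves the second item of Proposition \ref{p:1}, and thus the second item of Theorem \ref{th:1}.

By the uniqueness noted in the first step, $\phi$ obeys the usual contraction estimates for transport-diffusion equations, so that $\|\phi(t)\|_{(p)}\le\|\cR\theta_0\|_{(p)}+\int_0^t\|\cK\|_{L^\infty}$. Hence, for $4\le p\le\infty$,
\begin{equation}\label{eq:om}
\|\omega(t)\|_{(p)}\le\|\omega_0\|_{(p)}+2\|\cR\theta_0\|_{(p)}+C\int_0^t(1+U)\|\theta\|_*\,d\tau .
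\end{equation}
The case $p=\infty$ is the bound claimed in Theorem \ref{th:1}.

\subsubsection*{Third step.}
Let $\cP$ be the Leray projector. We have
\begin{equation}\label{eq:ut}
\partial_tu=\cP(\theta e_2-\omega u^\perp),\qquad\|\omega u^\perp\|_{L^2}\le CU^2,
\end{equation}
whence $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+\int_0^t\|\theta\|_{L^2}$. With \eqref{eq:om} and Gronwall's lemma, this gives
$$1+U(t)\le D\exp\Bigl(C\int_0^t\|\theta\|_*\,d\tau\Bigr),\qquad D:=1+\|u_0\|_{L^2}+\|\omega_0\|_{(p_0)}+2\|\cR\theta_0\|_{(p_0)}.$$
As long as $\int_0^t\|\theta\|_*\le1$, we thus have $\|u\|_{L^\infty}\le CD$. By continuity, \eqref{eq:th} holds up to a time $t_1>0$ depending only on $D$ and $\|\theta_0\|_{H^s}$. Since $\|\theta\|_*$ is nonincreasing, we conclude that
\begin{equation}\label{eq:glob}
\|\theta(t)\|_*\le C_T\,t^{-\alpha}\quad\text{and}\quad U(t)\le C_T\quad\text{on }(0,T],
\end{equation}
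where $C_T$ depends only on $T$ and on upper bounds for $D$ and $\|\theta_0\|_{H^s}$.

\subsubsection*{Fourth step.}
The following compactness property holds.
\begin{itemize}
\item[(C)] \emph{Let $(\theta^n,u^n)$ be solutions on $[0,T]$ whose data converge in $H^s\times L^2$. Assume that $\omega_0^n$ and $\cR\theta_0^n$ are bounded in $L^p+L^\infty$ for each $p<\infty$. Then a subsequence converges to a solution with the limit data, the velocities converging locally uniformly on $[0,T]\times\R^2$.}
\end{itemize}
Indeed, by \eqref{eq:ell}, \eqref{eq:ut} and \eqref{eq:glob}, the sequence $u^n$ is bounded in $L^\infty(0,T;C^{1-2/p_0})$ and in $C^{1-\alpha}([0,T];L^2)$, so that Ascoli's theorem applies. The temperatures are bounded in $L^r(0,T;L^2)$ for some $r>1$, hence converge weakly up to extraction. This suffices to pass to the limit in $u^n\theta^n$ and $u^n\otimes u^n$. The limit satisfies \eqref{eq:class} because of \eqref{eq:om}.

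Now mollify the data. This does not increase the norms above, and Chae's theorem provides global smooth solutions. Property (C) and a diagonal extraction yield the first item of Proposition \ref{p:1}. Applying this item at time $T$ shows that any solution on $[0,T]$ extends to a global one.

\subsubsection*{Fifth step.}
We adapt Yudovich's argument \cite{Y95}. Let $(\theta_1,u_1)$ and $(\theta_2,u_2)$ be two solutions which coincide up to some time $t_0\ge0$, and let $(\delta\theta,\delta u):=(\theta_2-\theta_1,u_2-u_1)$. It is enough to show that they coincide a little longer. Constants may now depend on the two solutions.

Set $h:=1+\|\theta_1\|_*\in L^1(0,T)$. By \eqref{eq:osgood}, \eqref{eq:ell} and \eqref{eq:rep},
\begin{equation}\label{eq:grad}
\sup_x\|\nabla u_1(t)\|_{L^p(B(x,1))}\le Cp\,\Theta(p)h(t).
\end{equation}
Let $w:=(1+|x|^2)^{-1/4}$ and $E:=\|w\,\delta u\|_{L^2}^2$. We have
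$$\delta\theta(t)=-\int_{t_0}^te^{(t-\tau)\Delta}\dive(u_2\,\delta\theta+\delta u\,\theta_1)\,d\tau .$$
Since $w(x)\le2w(y)(1+|x-y|)^{1/2}$, Young's inequality gives, for $t-t_0\le1$,
$$\|w\,\delta\theta(t)\|_{L^2}\le C\int_{t_0}^t\Bigl((t-\tau)^{-\frac12}\|w\,\delta\theta\|_{L^2}+(t-\tau)^{-\frac12-\frac1q}\,hE^{\frac12}\Bigr)d\tau.$$
As $q>2$, it follows that, for $t-t_0$ small,
\begin{equation}\label{eq:dth}
\int_{t_0}^t\|w\,\delta\theta\|_{L^2}\,d\tau\le C\int_{t_0}^thE^{\frac12}\,d\tau .
\end{equation}

Next,
$$\partial_t\delta u+u_2\cdot\nabla\delta u+\delta u\cdot\nabla u_1+\nabla\pi=\cP(\delta\theta\,e_2),\qquad -\Delta\pi=\dive\dive(u_2\otimes\delta u+\delta u\otimes u_1).$$
The weight $w^2$ is in the class $A_2$, so the Riesz transforms are bounded on $L^2(w^2dx)$ \cite[Chap.~V]{Stein}. In particular $\|w\pi\|_{L^2}\le CE^{1/2}$. We multiply the equation by $w^2\delta u$, first with a cut-off at infinity, and use $|\nabla w^2|\le w^2$. This gives
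$$E'\le CE+CE^{\frac12}\|w\,\delta\theta\|_{L^2}+2\int w^2|\nabla u_1||\delta u|^2\,dx .$$
For $p\ge5$, H\"older's inequality, \eqref{eq:grad} and the integrability of $w^8$ bound the last integral by
$$\|w^{\frac8p}\nabla u_1\|_{L^p}\,E^{1-\frac4p}\Bigl(\int|\delta u|^{\frac83}dx\Bigr)^{\frac3p}\le Cp\,\Theta(p)\,h\,E^{1-\frac4p}.$$
Let $E^*(t):=\sup_{[t_0,t]}E$. Integrating in time and using \eqref{eq:dth} and Young's inequality, we get, for $t-t_0$ small,
$$E^*(t)\le C\int_{t_0}^th\,\Psi(E^*)\,d\tau,\qquad \Psi(r):=\inf_{p\ge5}p\,\Theta(p)\,r^{1-\frac4p}.$$
The function $\Psi$ is nondecreasing, and the choice $p=\log(1/r)$ shows that $\int_0dr/\Psi(r)=\infty$. By Osgood's lemma \cite[Chap.~3]{BCD}, $E^*=0$, and $\delta\theta=0$ by \eqref{eq:dth}. This proves Proposition \ref{p:1}, and Theorem \ref{th:1} follows on taking $\Theta$ constant. \qed

\section{Nonuniqueness for a fluid initially at rest}

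We now show that the condition on $\cR\theta_0$ cannot be discarded, even if uniqueness is all one asks for.

\begin{theorem}\label{th:2}
There is a compactly supported function $\theta_0$, smooth away from the origin and belonging to $L^r$ for all $r\in[1,2)$, with the following property. For every $T>0$, System $(B_\kappa)$ with data $(\theta_0,0)$ has two global solutions whose velocities differ on $[0,T]$. Their vorticities belong to $L^\infty_{loc}(\R_+;L^p)$ for all $p\in[2,\infty)$.
\end{theorem}

By \eqref{eq:rep}, the temperature acts at once as an initial vorticity $\cR\theta_0$, up to a bounded error. We make this vorticity a nest of unstable rings, the smaller ones being faster. A deformation of one ring destabilizes the next larger one, and travels from infinitely small scales to a fixed scale in finite time.

For the Euler equations, nonuniqueness with unbounded vorticity was proved by Vishik \cite{Vis} with a force. It was recently proved without force by Choi \cite{Choi}, Coiculescu \cite{Coi}, and Hou, Qin, Song and Zhang \cite{HQSZ1,HQSZ2}, and the principle of such a cascade is theirs. The closest work is \cite{HQSZ2}. It uses the unstable second angular mode of a piecewise constant radial vortex (see also \cite{CFMS}), a transfer through quadrupole moments, and a ratio of consecutive time scales close to $1$. All three appear below. Radial multiscale data occur in \cite{Coi}, and concentric unstable profiles in a manuscript reported in \cite{HQSZ2}.

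Theorem \ref{th:2} does not follow from these results. The buoyancy perturbs every scale of the cascade by a force that depends on the solution, and there is no stationary solution to compare with. We replace this comparison by a winding number argument. We also control the rings through their second moments only, in the spirit of \cite{SV}, so that no regularity of the contours is needed.

\subsubsection*{First step: one ring.}
We identify $\R^2$ with $\C$, so that the Biot--Savart kernel is $K(z)=i/(2\pi\bar z)$. For a real, bounded and compactly supported function $g$,
\begin{equation}\label{eq:K1}
\|K*g\|_{L^\infty}\le C\|g\|_{L^1}^{1/2}\|g\|_{L^\infty}^{1/2}.
\end{equation}
Expanding the kernel in power series gives two further bounds. If $g$ is even, has mean zero and is supported in $B(0,r)$, then
\begin{equation}\label{eq:K2}
|K*g(z)|\le\frac{C}{|z|^3}\Bigl|\int\zeta^2g(\zeta)\,d\zeta\Bigr|+\frac C{|z|^5}\int|\zeta|^4|g(\zeta)|\,d\zeta\quad\text{for }|z|\ge2r.
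\end{equation}
If $g$ is even and vanishes on $B(0,r)$, then
\begin{equation}\label{eq:K3}
|K*g(z)|\le Cr^{-2}\|g\|_{L^1}|z|\quad\text{for }|z|\le r/2.
\end{equation}

For a small $\beta>0$, set
$$(b_1,b_2,b_3):=(1,\beta,\beta^2),\qquad(c_1,c_2,c_3):=(1,-1-2\beta^2,2\beta^2),\qquad B_n:=B(0,b_n).$$
Our \emph{ring} is the vorticity $\bar\omega:=\sum_nc_n1_{B_n}$. Its velocity is $i\Omega(|z|)z$, where $2\Omega(r)=\sum_nc_n\min(1,b_n^2/r^2)$. As $\sum c_n=0$, both $\bar\omega$ and its velocity vanish on $B_3$. Define a real $3\times3$ matrix $M$ and a vector $\mathbf d$ by
$$M_{nn'}:=2\Omega(b_n)\delta_{nn'}-\frac{c_{n'}}2\min\Bigl(\frac{b_n}{b_{n'}},\frac{b_{n'}}{b_n}\Bigr)^2,\qquad\mathbf d_n:=-\frac i{2b_n^2}.$$
The next two lemmas hold for $\beta$ small enough and are proved in the appendix. We then fix $\beta$. For the rest of this section, $C$ depends only on $\beta$ and on the choice of fixed cut-off functions.

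\begin{lemma}\label{l:1}
The eigenvalues of $iM$ are $\mu$, $-\bar\mu$ and a purely imaginary number, where $\sigma:=\operatorname{Re}\mu=\beta^2/2+O(\beta^4)$. There are an eigenvector $v$ for $\mu$ with $\sum c_nb_n^2v_n=1$ and a number $d\neq0$ such that
$$e^{i\tau M}\mathbf d=d\,e^{\mu\tau}v+O(1)\quad\text{for }\tau\ge0.$$
\end{lemma}

\begin{lemma}\label{l:2}
Let $P_1,P_2,P_3$ be sets, symmetric about the origin and with $|P_n|=|B_n|$, which are transported by a bounded log-Lipschitz divergence free field
$$u=K*\sum c_n1_{P_n}+K*(\bar\xi+g)+W.$$
Assume that $f_n:=1_{P_n}-1_{B_n}$ is supported in $\{b_n/2\le|z|\le2b_n\}$. Assume also that $\bar\xi$ is radial, that $g$ is even with mean zero, and that both are bounded and supported in $B(0,b_3/8)$. Set
$$y_n:=\frac1{b_n^2}\int z^2f_n,\qquad H:=\Bigl(\sum|c_n|\int|z|^2f_n\Bigr)^{1/2},\qquad Q:=\int z^2g,$$
and let
$$m\ge\int|z|^2|g|,\quad\gamma:=\Bigl|\int\bar\xi\,\Bigr|,\quad\varpi:=\sup_{|z|\le4}|W|,\quad\fe:=H^{3/2}+(\gamma+m)H+\varpi.$$
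Then $|y|+\sum\|f_n\|_{L^1}\le CH$, and
\begin{gather}
|\dot y-iMy-Q\,\mathbf d|\le C\fe,\label{eq:L1}\\
\dot H\le\tfrac\sigma2H+C(|y|+m+\varpi),\label{eq:L2}\\
|\operatorname{Re}(\bar zu)|\le C(H^{1/2}+m+\varpi)\quad\text{for }b_3/4\le|z|\le4.\label{eq:L3}
\end{gather}
\end{lemma}

Since $\|e^{i\tau M}\|\le Ce^{\sigma\tau}$, inequalities \eqref{eq:L1} and \eqref{eq:L2} imply
\begin{equation}\label{eq:L4}
H(\tau)\le C\int_0^\tau e^{\sigma(\tau-\tau')}(\fe+m)\,d\tau'\qquad\text{if }H(0)=0.
\end{equation}

\subsubsection*{Second step: the data.}
Let $\delta,\eta\in(0,1)$ be small and let $k_0$ be a large integer, to be chosen in this order. For $k\ge k_0$, set
$$R_k:=1/k!,\qquad\lambda_k:=(1+\eta)^k,\qquad\bar\omega_k:=\lambda_k\,\bar\omega(\cdot/R_k).$$
Let $\bar\omega_k+\rho_k$ be the convolution of $\bar\omega_k$ with a radial mollifier at scale $\lambda_k^{-2}R_k$. The error $\rho_k$ is radial and has mean zero. It is supported within a distance $\lambda_k^{-2}R_k$ of the circles $|z|=b_nR_k$, and
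\begin{equation}\label{eq:rho}
\|\rho_k\|_{L^\infty}\le C\lambda_k,\qquad\|\rho_k\|_{L^1}\le C\lambda_k^{-1}R_k^2 .
\end{equation}
With $\chi\in\mathcal C_c^\infty(\R)$ even and equal to $1$ on $[-2,2]$, define
$$\Phi_k(x):=\chi\Bigl(\frac{x_1}{\lambda_k^2R_k}\Bigr)\int_0^{x_1}(\bar\omega_k+\rho_k)(x_1',x_2)\,dx_1',\qquad\theta_0:=\sum_{k\ge k_0}(1-\Delta)\Phi_k .$$
The function $\Phi_k$ is smooth and odd, and
$$\|\partial_1\Phi_k-\bar\omega_k-\rho_k\|_{L^\infty}\le C\lambda_k^{-1}.$$
Moreover $(1-\Delta)\Phi_k$ is bounded by $C\lambda_k^5/R_k$ and supported in a rectangle of sides $C\lambda_k^2R_k$ and $CR_k$. Its $L^r$ norm is thus at most $C\lambda_k^7R_k^{2/r-1}$, which is summable for $r<2$. So $\theta_0$ has the announced properties and lies in $H^s$ for all $s<0$. Also, $\cR\theta_0=\sum\partial_1\Phi_k$ lies in every $L^p$, $p<\infty$.

We approximate $(\theta_0,0)$ by loops of data. Let $N>k_0$ and $\varphi\in\R/2\pi\mathbb Z$, and set
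$$Z_N:=\delta N^{-4}e^{i\varphi}.$$
Let $P^0_{k,n}:=B_n$ for $k<N$. Let $P_{N,n}^0$ be the centered ellipse of area $|B_n|$ over which the integral of $z^2$ is $b_n^2Z_Nv_n$. It is the image of $B_n$ by a map $z\mapsto(1+|a|^2)^{1/2}z+a\bar z$, where $a=O(|Z_N|)$ is continuous in $\varphi$. For these ellipses, $y=Z_Nv$ and $H\le C|Z_N|$. We take
$$\theta_0^N:=\sum_{k=k_0}^N(1-\Delta)\Phi_k,\qquad u_0^{N,\varphi}:=K*\Bigl(\lambda_N\sum_nc_n1_{R_NP^0_{N,n}}-\bar\omega_N\Bigr).$$
The initial vorticity has mean zero, is $O(\lambda_N)$ and is supported in $B(0,2R_N)$. Hence $\|u_0^{N,\varphi}\|_{L^2}\le C\lambda_NR_N^2$. As $N\to\infty$, these data converge to $(\theta_0,0)$ in the sense required in (C), with $s=-1/2$ and uniformly in $\varphi$.

Theorem \ref{th:1} provides a unique global solution $(\theta,u)$, with bounded vorticity. By uniqueness, $\theta$ and $u$ are odd in $x$. By uniqueness and (C), $u$ depends continuously on $\varphi$, locally uniformly, and hence so does its flow $X_t$. We write
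$$\xi_k(t):=\Bigl(\lambda_k\sum_nc_n1_{R_kP^0_{k,n}}+\rho_k\Bigr)\circ X_t^{-1},\qquad g_k:=\xi_k-\bar\omega_k,\qquad u^\flat:=u-\sum_{k=k_0}^NK*\xi_k .$$
Each $g_k$ is even and has mean zero.

We apply \eqref{eq:rep} and \eqref{eq:glob} with $s=-1/2$, $q=4$ and $p_0=8$, so that $\alpha=1/2$. This gives
\begin{equation}\label{eq:noise}
\Bigl\|\omega(t)-\sum\xi_k(t)\Bigr\|_{L^\infty}\le\frac{C_\eta}{\sqrt t},\qquad|u^\flat(t,z)|\le\frac{C_\eta}{\sqrt t}\,|z|\log\frac e{|z|}\qquad(0<t\le1,\ |z|\le1),
\end{equation}
where $C_\eta$ does not depend on $k_0$, $N$ or $\varphi$. The second bound is the classical log-Lipschitz estimate \cite[Chap.~7]{BCD}, applied to the odd and uniformly bounded field $u^\flat$. The temperature will enter the cascade only through \eqref{eq:noise}.

\subsubsection*{Third step: the cascade.}
Let $y_k(t)$ and $H_k(t)$ be the quantities of Lemma \ref{l:2} for the sets $R_k^{-1}X_t(R_kP^0_{k,n})$. We measure the deformation of the rings of index at least $k$ by
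$$Q_k:=\frac1{\lambda_kR_k^4}\sum_{l=k}^N\int z^2g_l,\qquad m_k:=\frac1{\lambda_kR_k^4}\sum_{l=k}^N\int|z|^2|g_l| .$$
Note that $|Q_k|\le m_k$ and $m_{N+1}=0$. The coupling between consecutive rings is
$$\eps_k:=\frac{\lambda_{k+1}R_{k+1}^4}{\lambda_kR_k^4}=\frac{1+\eta}{(k+1)^4}.$$
Finally, set $\eps_*:=\sigma/(4|\mu|)\le1/4$.

\begin{proposition}\label{p:2}
One can choose $\delta$, $\eta$, $k_0$ and constants $M_0,A,L\ge1$ so that the following holds for all $N>k_0$ and $k_0\le k\le N$. There is a continuous loop $\varphi\mapsto Z_k\in\C\setminus\{0\}$ with winding number $1$ such that, with
$$e_k(t):=|Z_k|e^{\sigma\lambda_kt}\quad\text{and}\quad t_k\ \text{ defined by }\ e_k(t_k)=\delta,$$
we have:
\begin{enumerate}
\item[(a)] $L\le\lambda_kt_k\le A\log k\le\lambda_k$;
\item[(b)] on $[0,t_k]$, $m_k\le M_0e_k$, the flow maps $B(0,2R_k)$ into $B(0,3R_k)$, and the $\xi_j$ with $j<k$ vanish on $B(0,4R_k)$;
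\item[(c)] on $[t_k-L/\lambda_k,t_k]$, $|Q_k(t)-Z_ke^{\mu\lambda_kt}|\le\eps_*e_k(t)$.
\end{enumerate}
\end{proposition}

The constant $M_0$ and an auxiliary constant $M_1\ge1$ will depend only on $\beta$. They are fixed first, and the constants $C$ below do not depend on them. We then choose $\delta$, and next $\eta$. We set $A:=12/(\sigma\eta)$ and take $L\ge1$ such that
\begin{equation}\label{eq:L}
(M_0+1)e^{-\eta\sigma L/2}\le\eps_* .
\end{equation}
The integer $k_0$ is chosen last. The symbol $o(1)$ denotes quantities which tend to $0$ as $k_0\to\infty$, uniformly in all indices and in $\varphi$.

\subsubsection*{Fourth step: proof of Proposition \ref{p:2}.}
We argue by descending induction on $k$. All quantities are now viewed as functions of $\tau:=\lambda_kt$, and we put $\tau_k:=\lambda_kt_k$.

\smallskip\noindent\emph{Definition of $Z_k$.}
For $k=N$, set $\tau_*:=0$ and $Z(\tau):=Z_N$. Then $\tau_N=4\sigma^{-1}\log N$, and (a) holds. For $k<N$, set $\tau_*:=\lambda_kt_{k+1}$ and
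$$Z(\tau):=d\,\eps_k\int_0^{\min(\tau,\tau_*)}e^{-\mu\tau'}Q_{k+1}(\tau')\,d\tau',\qquad Z_k:=Z(\tau_*).$$
The number $Z_k$ is continuous in $\varphi$. We compare it with
$$Z^\sharp:=d\,\eps_k\int_{-\infty}^{\tau_*}e^{-\mu\tau'}Z_{k+1}e^{(1+\eta)\mu\tau'}\,d\tau'=\frac{d\,\eps_k}{\eta\mu}\,Z_{k+1}e^{\eta\mu\tau_*}.$$
We use property (c) of level $k+1$ for $\tau'\ge\tau_*-L/(1+\eta)$, and property (b) before that time. By \eqref{eq:L},
\begin{equation}\label{eq:Z}
|Z_k-Z^\sharp|\le\frac{|\mu|}\sigma\bigl(\eps_*+(M_0+1)e^{-\eta\sigma L/2}\bigr)|Z^\sharp|\le\frac12|Z^\sharp|,\qquad|Z(\tau)|\le\frac{2|\mu|}\sigma|Z^\sharp|\le C|Z_k| .
\end{equation}
Since $e^{\eta\mu\tau_*}$ has a continuous logarithm, $Z_k$ has the same winding number as $Z_{k+1}$. Furthermore,
\begin{equation}\label{eq:gain}
C^{-1}\,\frac{\eps_k\delta}\eta\le e_k(\tau_*)\le C\,\frac{\eps_k\delta}\eta .
\end{equation}
The factor $1/\eta$ reflects the near resonance of the two rings. It will allow us to neglect whatever ring $k+1$ does after time $\tau_*$.

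By \eqref{eq:gain}, for $k_0$ large,
$$L\le3\sigma^{-1}\log k\le\tau_k-\tau_*\le5\sigma^{-1}\log k.$$
As $\tau_*\le A\log(k+1)/(1+\eta)$, our choice of $A$ gives (a).

\smallskip\noindent\emph{The bootstrap.}
Let $\nu:=\lambda_k^{-1/4}$. For a constant $A'>\sigma$ depending only on $\beta$ and $\eta$, to be fixed below, set
$$\bar H_j:=(R_k/R_j)^2e_k+\nu e^{A'\tau}\qquad(k_0\le j<k).$$
Consider the largest interval $[0,\bar\tau]\subset[0,\tau_k]$ on which
\begin{enumerate}
\item[(B1)] $\bigl||X_t(z)|-|z|\bigr|\le b_3R_j/8$ whenever $b_3R_j/2\le|z|\le2R_j$ and $k_0\le j\le k$;
\item[(B2)] $X_t(B(0,2R_{k+1}))\subset B(0,b_3R_k/8)$, if $k<N$;
\item[(B3)] $H_k\le M_1e_k$, and $H_j\le\bar H_j$ for $j<k$.
\end{enumerate}
These conditions hold strictly at $\tau=0$ if $M_1$ is large. We shall improve each of them on $[0,\bar\tau]$, which will prove that $\bar\tau=\tau_k$.

The flow is a homeomorphism fixing $0$. Hence (B1) implies the assertions of (b) on the flow and on the $\xi_j$. For $j\le k$, it also implies that $g_j$ is supported in $\{b_3R_j/2\le|z|\le2R_j\}$, and by \eqref{eq:rho},
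\begin{equation}\label{eq:g}
\|g_j\|_{L^1}\le C\lambda_jR_j^2(H_j+\lambda_j^{-2}).
\end{equation}
By (B1) and (B2), Lemma \ref{l:2} applies to each ring $j\le k$, in the variables $z/R_j$ and $\lambda_jt$. We take for $\bar\xi$ and $g$ the rescaled sums of $\bar\omega_l$ and of $g_l$ over $l>j$. On $B(0,4R_j)$, the field $W$ is then the rescaling of
$$K*(\rho_j\circ X_t^{-1})+\sum_{l<j}K*g_l+u^\flat .$$
By \eqref{eq:K1}, \eqref{eq:K3}, \eqref{eq:rho}, \eqref{eq:noise} and \eqref{eq:g}, the parameters of the lemma for ring $j$ satisfy
\begin{equation}\label{eq:par}
Q=\eps_jQ_{j+1},\quad m=\eps_jm_{j+1},\quad\gamma\le Cj^{-2},\quad\varpi\le C\sum_{l<j}\frac{\lambda_l}{\lambda_j}H_l+\frac{\lambda_k}{\lambda_j}\,\fn,
\end{equation}
where $\fn(\tau):=C_\eta k^2(\lambda_k\tau)^{-1/2}$. Here we used that $\log(e/R_{k+1})\le Ck^2$ and that $\lambda_k\fn\ge1$.

By (a), we have $\int_0^{\tau_k}\fn=o(1)\nu$ and $e_k(0)\ge\delta k^{-\sigma A}$. Since $\nu$ is exponentially small in $k$, it follows that
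\begin{equation}\label{eq:negl}
\nu e^{A'\tau_k}+\int_0^{\tau_k}\fn\,d\tau+\lambda_k^{-2}=o(1)\,k^{-2}e_k(0).
\end{equation}
In particular $\bar H_j\le2k^{-2}e_k$. Finally, (B3) gives, for $j\le k$,
\begin{equation}\label{eq:out}
\sum_{l<j}\frac{\lambda_l}{\lambda_j}H_l\le\frac2{j^2}\Bigl(\frac{R_k}{R_j}\Bigr)^2e_k+\frac\nu\eta\,e^{A'\tau}.
\end{equation}

\smallskip\noindent\emph{The inner rings.}
Assume that $k<N$, and follow a particle starting in $B(0,2R_{k+1})$. By the induction hypothesis, it stays in $B(0,3R_{k+1})$ up to time $\tau_*$. Afterwards, whenever its distance $r$ to the origin exceeds $R_{k+1}$, we have
$$\frac{dr}{d\tau}\le CR_{k+1}+C\Bigl(\sum_{j\le k}\frac{\lambda_j}{\lambda_k}H_j+\fn\Bigr)r .$$
Here \eqref{eq:K1} was used for the rings $l>k$, \eqref{eq:K3} and (B2) for the others, and \eqref{eq:noise} for $u^\flat$. The coefficient of $r$ has integral at most $CM_1\delta+o(1)\le1$, if $\delta$ is small. Hence
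$$r\le CR_{k+1}(1+\tau-\tau_*).$$
As $\tau\le A\log k$, this is $o(1)R_k$, which improves (B2).

Since $\sum_{l>k}\|g_l\|_{L^1}\le C\lambda_{k+1}R_{k+1}^2$, we also get $m_{k+1}\le C(1+\tau-\tau_*)^2$ for $\tau\ge\tau_*$. For $\tau\le\tau_*$, we have $m_{k+1}\le M_0\delta e^{\sigma(\tau-\tau_*)}$ by (b). Together with \eqref{eq:gain}, this yields
\begin{equation}\label{eq:in}
\eps_km_{k+1}\le\eta'e_k,\qquad\int_{\tau_*}^\tau e^{\sigma(\tau-\tau')}\eps_km_{k+1}\,d\tau'\le\eta'e_k(\tau),\qquad\eta':=C\eta\,(M_0+\delta^{-1}).
\end{equation}
We take $\eta$ so small that $\eta'\le1$. For $k=N$, \eqref{eq:in} is trivial.

\smallskip\noindent\emph{The outer rings.}
Let $j<k$. For $j<l\le k$, (B3) gives $H_l\le M_1(R_j/R_l)^2\bar H_j$. Hence, by \eqref{eq:g} and \eqref{eq:in},
$$\eps_jm_{j+1}\le C\sum_{j<l\le k}\frac{\lambda_lR_l^4}{\lambda_jR_j^4}(H_l+\lambda_l^{-2})+\frac{\lambda_kR_k^4}{\lambda_jR_j^4}\,e_k\le o(1)\bar H_j+C\lambda_j^{-1}.$$
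In particular $\gamma+m=o(1)$ for this ring. Using \eqref{eq:par}, \eqref{eq:out} and $\bar H_j=o(1)$, we get
\begin{equation}\label{eq:fj}
\fe+m\le o(1)\bar H_j+\frac C\eta\,\nu e^{A'\tau}+C\frac{\lambda_k}{\lambda_j}\,\fn .
\end{equation}
Now $H_j(0)=0$ and $\lambda_j/\lambda_k\le1/(1+\eta)$. So \eqref{eq:L4} gives
$$H_j(\tau)\le C\int_0^\tau e^{\frac{\sigma(\tau-\tau')}{1+\eta}}\,\frac{\lambda_j}{\lambda_k}(\fe+m)\,d\tau'\le o(1)\bar H_j(\tau)+\frac{C\nu e^{A'\tau}}{\eta(A'-\sigma)} .$$
With $A':=\sigma+4C/\eta$, we obtain $H_j\le\bar H_j/2$.

By \eqref{eq:L3}, \eqref{eq:fj} and $\bar H_j\le2k^{-2}e_k$, the radial displacement in (B1) is at most
$$CR_j\int_0^{\bar\tau}\frac{\lambda_j}{\lambda_k}\bigl(\bar H_j^{1/2}+\fe+m\bigr)\,d\tau=o(1)R_j.$$
This improves (B1) for $j<k$.

\smallskip\noindent\emph{The ring $k$.}
For this ring, \eqref{eq:par}--\eqref{eq:in} give
$$\varpi\le Ck^{-2}e_k+\fn\qquad\text{and}\qquad\fe\le C(M_1e_k)^{3/2}+CM_1k^{-2}e_k+\fn.$$
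As $e_k\le\delta$ and $\tau k^{-2}=o(1)$, we deduce that
$$\int_0^\tau e^{\sigma(\tau-\tau')}\fe\,d\tau'\le\bigl(CM_1^{3/2}\delta^{1/2}+o(1)\bigr)e_k(\tau).$$
Recall that $y_k(0)=0$ if $k<N$, and that $y_N(0)=Z_Nv$. Duhamel's formula for \eqref{eq:L1}, Lemma \ref{l:1} and \eqref{eq:in} now yield
\begin{equation}\label{eq:y}
|y_k(\tau)-e^{\mu\tau}Z(\tau)v|\le\eps'e_k(\tau),\qquad\eps':=C\bigl(M_1^{3/2}\delta^{1/2}+\eta'\bigr)+o(1).
\end{equation}
If $\eps'\le1$, then $|y_k|\le Ce_k$ by \eqref{eq:Z}. Inequality \eqref{eq:L2} then gives $H_k\le C_1e_k$. By \eqref{eq:g} and \eqref{eq:in},
$$m_k\le C(H_k+\lambda_k^{-2})+\eps_km_{k+1}\le C_2e_k .$$
The constants $C_1,C_2\ge1$ depend only on $\beta$. We fix $M_1:=2C_1$ and $M_0:=C_2$. This improves (B3) and completes (b).

By \eqref{eq:L3}, the displacement in (B1) for $j=k$ is at most $\bigl(C(M_1\delta)^{1/2}+o(1)\bigr)R_k$. This improves (B1) if $\delta$ is small. Hence $\bar\tau=\tau_k$.

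Finally,
$$Q_k=\sum_nc_nb_n^2y_{k,n}+O(\lambda_k^{-2})+\eps_kQ_{k+1}.$$
On $[\tau_*,\tau_k]$ we have $Z(\tau)=Z_k$, so that $|Q_k-Z_ke^{\mu\tau}|\le C\eps'e_k$ by \eqref{eq:y}. This interval has length at least $L$. Taking $\delta$ small, then $\eta$ small, then $k_0$ large, we ensure that $\eps'\le1$ and $C\eps'\le\eps_*$. This gives (c) and proves Proposition \ref{p:2}.

\subsubsection*{Fifth step: the winding number.}
Let $T>0$, and fix $k\ge k_0$ with $A\lambda_k^{-1}\log k\le T$. Let $\psi\in\mathcal C_c^\infty(B(0,4))$ be radial and equal to $1$ on $B(0,3)$. To a velocity field we associate the function
$$J(t):=\frac1{\lambda_kR_k^4}\int z^2\psi(z/R_k)\,\omega(t,z)\,dz .$$
Let $J^{N,\varphi}$ correspond to the solution of the second step, with $N>k$. By (a), (b) and \eqref{eq:noise},
$$|J^{N,\varphi}(t_k)-Q_k(t_k)|\le C_\eta\lambda_k^{-1}t_k^{-1/2}\le C_\eta\lambda_k^{-1/2}\le\delta/4,$$
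provided $k_0$ was chosen large enough. With (c), we obtain
\begin{equation}\label{eq:loop}
|J^{N,\varphi}(t_k)-Z_ke^{\mu\lambda_kt_k}|\le\delta/2 .
\end{equation}
The loop $\varphi\mapsto Z_ke^{\mu\lambda_kt_k}$ lies on the circle of radius $\delta$ and has winding number $1$.

Suppose that all solutions on $[0,T]$ with data $(\theta_0,0)$ have the same velocity, and let $J$ be the associated continuous function. By (C), $J^{N,\varphi}\to J$ uniformly in $t\in[0,T]$ and in $\varphi$. For $N$ large, \eqref{eq:loop} then shows that the loop $\varphi\mapsto J(t_k(\varphi))$ avoids $0$ and has winding number $1$. But the range of $\varphi\mapsto t_k(\varphi)$ is an interval on which $J$ does not vanish, so this loop is contractible in $\C\setminus\{0\}$. This is a contradiction. There are therefore two solutions with different velocities on $[0,T]$, and both extend globally.

It remains to check the integrability of the vorticity. Since $\theta_0\in H^{-1/4}$, \eqref{eq:glob} holds with $\alpha=3/8$. The energy inequality gives
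$$\int_t^{2t}\|\nabla\theta\|_{L^2}\,d\tau\le\sqrt t\,\|\theta(t)\|_{L^2}\le Ct^{1/8}\qquad(t\le1).$$
Hence $\partial_1\theta\in L^1_{loc}(\R_+;L^2)$, and $\omega\in L^\infty_{loc}(\R_+;L^2)$ by the vorticity equation. Together with \eqref{eq:class}, this completes the proof of Theorem \ref{th:2}. \qed

\section{Further results and concluding remarks}

\subsection{Square integrable temperatures}
At the threshold between \cite{DP} and Theorem \ref{th:2}, the typical solution is unique although it is not of Yudovich type.

\begin{theorem}\label{th:3}
Let $u_0\in L^2$ be divergence free, with $\omega_0\in L^\infty$. For every $\theta_0\in L^2$, System $(B_\kappa)$ has a global solution. It is unique if $\cR\theta_0$ satisfies \eqref{eq:osgood} in place of $\Gamma_0$. Moreover, for all $\theta_0$ in a dense $G_\delta$ subset of $L^2$, the solution is unique and its vorticity is unbounded at every positive time.
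\end{theorem}

\begin{proof}
Since $\cR$ maps $L^2$ into $H^1\subset\bigcap_{2\le p<\infty}L^p$, the first two assertions follow from Proposition \ref{p:1}. For the last one we use a classical category argument; see \cite{Gal} for the Euler equations.

Let $F_n$ be the set of $\theta_0\in L^2$ for which two solutions satisfy $|u_1-u_2|\ge1/n$ somewhere in $[0,n]\times\bar B(0,n)$. It is closed by (C). By Theorem \ref{th:1} it does not meet $\mathcal C_c^\infty$, so it is nowhere dense. The closed set $F_n':=\{\theta_0:\|\cR\theta_0\|_{L^\infty}\le n\}$ is also nowhere dense, because it lies in a proper subspace by Remark \ref{rk:ex}. Outside $\bigcup_n(F_n\cup F_n')$, the velocity is unique, hence so is the temperature, and the second item of Theorem \ref{th:1} applies.
\end{proof}

The temperature $\theta_0^1$ of Remark \ref{rk:ex} is an explicit example of this behavior, with $\Theta(p)=C\log p$.

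\subsection{What remains open}
We do not know whether uniqueness holds for \emph{every} $\theta_0\in L^2$. By \eqref{eq:rep}, this is the analogue of the uniqueness problem for the Euler equations with initial vorticity in $H^1+L^\infty$. The general bound $\|\cR\theta_0\|_{L^p}\le C\sqrt p\,\|\theta_0\|_{L^2}$ is too weak for \eqref{eq:osgood}. On the other hand, the $L^p$ norms of the vorticity grow faster than $p$ in the counterexamples of \cite{Choi,HQSZ2} and in ours.

We have not treated the scaling invariant exponent $s=-2$ in Theorem \ref{th:1} either. For $s<-2$, even the linearized velocity may fail to have finite energy.

\section*{Appendix}

\noindent{\it Proof of \eqref{eq:ell}.}
Let $B:=B(x,2)$. The field $u-K*(\omega1_B)$ is harmonic in $B$, and its $L^2(B)$ norm is at most $C(\|u\|_{L^2}+\|\omega\|_{(p)})$. This controls its gradient on $B(x,1)$. By the Calder\'on--Zygmund inequality,
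$$\|\nabla K*(\omega1_B)\|_{L^p}\le Cp\|\omega\|_{L^p(B)}\le Cp\|\omega\|_{(p)}.$$
The H\"older bound follows from Morrey's embedding. \qed

\medskip\noindent{\it Proof of \eqref{eq:com}.}
The kernel $G$ of $\cR$ satisfies $|x||G(x)|+|x|^2|\nabla G(x)|\le Ce^{-|x|/2}$. So $G\in L^{q'}$, which gives the first inequality. For smooth $\theta$, an integration by parts using $\dive u=0$ gives
$$\cK(x)=\int\nabla G(x-x')\cdot\bigl(u(x')-u(x)\bigr)\theta(x')\,dx'.$$
By \eqref{eq:ell}, $|\cK|$ is bounded by $CU$ times the convolution of $|\theta|$ with $|x|^{-1-2/p_0}e^{-|x|/2}$. The latter function is in $L^{q'}$ because $1/p_0+1/q<1/2$. The general case follows by density. \qed

\medskip\noindent{\it Proof of Lemma \ref{l:1}.}
We have $2\Omega(b_1)=1-\beta^2+O(\beta^4)$, $2\Omega(b_2)=-2\beta^2+O(\beta^4)$ and $\Omega(b_3)=0$. Hence
$$M=\begin{pmatrix}\frac12-\beta^2&\frac12\beta^2&0\\[2pt]-\frac12\beta^2&\frac12-\beta^2&0\\[2pt]0&\frac12\beta^2&-\beta^2\end{pmatrix}+O(\beta^4).$$
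One eigenvalue is simple and close to $0$, hence real. For the two eigenvalues close to $1/2$, the last row gives $v_3=O(\beta^2)(|v_1|+|v_2|)$. After eliminating $v_3$, subtracting $\frac12-\beta^2$ and dividing by $\beta^2/2$, we are left with an $O(\beta^2)$ perturbation of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. These two eigenvalues are therefore
$$\tfrac12-\beta^2\mp\tfrac i2\beta^2+O(\beta^4).$$
The upper sign corresponds to $\mu$, with an eigenvector $v=(1,-i,0)+O(\beta^2)$. As $\sum c_nb_n^2v_n=1+O(\beta^2)$, we may normalize $v$ as stated.

The matrix $(c_nM_{nn'})$ is symmetric, so $(c_nv_n)$ is a left eigenvector. The coordinate of $\mathbf d$ along $v$ is thus
$$d=-\frac i2\,\frac{\sum c_nv_nb_n^{-2}}{\sum c_nv_n^2}=-\frac i2\,\frac{i\beta^{-2}+O(1)}{2+O(\beta^2)}\ne0 .$$
The other two eigenvalues of $iM$ have nonpositive real parts, and the lemma follows. \qed

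\medskip\noindent{\it Proof of Lemma \ref{l:2}.}
Since $f_n$ has mean zero and the sign of $|z|^2-b_n^2$,
\begin{equation}\label{eq:SV}
\int|z|^2f_n=\int\bigl||z|^2-b_n^2\bigr|\,|f_n|\ge\frac1{4\pi}\|f_n\|_{L^1}^2 .
\end{equation}
The inequality holds because, among sets of given area, the middle integral is smallest for a sublevel set of $\bigl||z|^2-b_n^2\bigr|$. So $|y|+\sum\|f_n\|_{L^1}\le CH$ and $\int\bigl||z|-b_n\bigr||f_n|\le CH^2$.

Let $f:=\sum c_nf_n$. Then
$$u=i\Omega(|z|)z+K*\bar\xi+K*f+K*g+W,$$
and the first two terms are tangential. By \eqref{eq:K1}, $|K*f|\le CH^{1/2}$. For $|z|\ge b_3/4$ we have $|K*\bar\xi|\le C\gamma$ and, by \eqref{eq:K2}, $|K*g|\le Cm$. This proves \eqref{eq:L3}.

We next compute $b_n^2\dot y_n=2\int_{P_n}zu$. As $\Omega$ is Lipschitz, the first term of $u$ contributes
$$2i\int\Omega(|z|)z^2f_n=2i\Omega(b_n)b_n^2y_n+O(H^2).$$
The terms $K*\bar\xi$ and $W$ contribute $O(\gamma H)$ and $O(\varpi)$. For the remaining two, replacing $P_n$ with $B_n$ costs $O(H^{3/2}+mH)$. Now expand $1/(\bar z-\bar\zeta)$ in the regions $|z|<|\zeta|$ and $|z|>|\zeta|$. Only one term survives the angular integration, and we find
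$$2\int_{B_n}z\,K*(f+g)\,dz=-\frac i2\int\zeta^2\min\Bigl(1,\frac{b_n^4}{|\zeta|^4}\Bigr)(f+g)(\zeta)\,d\zeta .$$
The minimum is a Lipschitz function of $|\zeta|$, equal to $1$ on the support of $g$. The right-hand side thus equals
$$-\frac i2\sum_{n'}c_{n'}\min\Bigl(1,\frac{b_n^4}{b_{n'}^4}\Bigr)b_{n'}^2y_{n'}-\frac i2Q+O(H^2).$$
Dividing by $b_n^2$, we get \eqref{eq:L1}.

Finally, in real notation, $\frac d{d\tau}H^2=2\sum|c_n|\int_{P_n}x\cdot u$. Since $(x-x')\cdot K(x-x')=0$, the field $K*1_{P_n}$ does not contribute to the $n$-th integral. For the same reason, $I_{nn'}:=\int f_n\,x\cdot(K*f_{n'})$ is antisymmetric in $(n,n')$. Moreover, $\int_{B_n}x\cdot V=0$ for every divergence free field $V$. Hence
$$\frac d{d\tau}H^2=2\sum_{n\ne n'}|c_n|c_{n'}I_{nn'}+O\bigl((m+\varpi)H\bigr).$$
For $n<n'$ and $\beta\le1/8$, inequality \eqref{eq:K2} gives
$$|I_{nn'}|\le CH|y|+C_0\beta^4\|f_n\|_{L^1}\|f_{n'}\|_{L^1},$$
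where $C_0$ is an absolute constant. By \eqref{eq:SV}, $|c_nc_{n'}|\,\|f_n\|_{L^1}\|f_{n'}\|_{L^1}\le8\pi H^2$. Since $\sigma\sim\beta^2/2$, the terms containing $\beta^4$ add up to at most $\sigma H^2$ when $\beta$ is small. This proves \eqref{eq:L2}. \qed

\end{document}
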